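\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\begin{document}
\title{A Short Proof of the Transmission Capacity Theorem for Ad Hoc Networks with Spatial Diversity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Hunter, Andrews, and Weber on the outage probability and optimal contention density of Poisson networks in which the signal power has an exponential-polynomial distribution. The distribution is encoded in one linear functional, and the success probability is the value of that functional at a single exponential. The small-outage constant is then found by differentiating once in the node density. No higher derivative of the interference transform is evaluated, and no combinatorial formula, recursion, matrix function, or stable-law expansion is used. The proof includes the quadratic error term and the positivity of the constant. The same functional gives the expansion to all orders and accommodates thermal noise.
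\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} value of a multiple antenna technique to an ad hoc network can be measured by the density of simultaneous transmissions it permits at a given outage probability $\epsilon$. Hunter, Andrews, and Weber \cite[Theorem 1]{haw} determined this density, up to an error $O(\epsilon^2)$, for a class of signal distributions that covers beamforming, antenna selection, and Nakagami fading with integer parameter. Their answer is a simple finite sum, but it is extracted from a complicated formula for the derivatives of a Laplace transform. The aim here is to reach the answer without that formula or any substitute for it.

\subsection{Background and Related Work}

Transmission capacity was introduced in \cite{wyad}. Under Rayleigh fading, the success probability is a value of the Laplace transform of the interference \cite{bbm}. With diversity it becomes a linear combination of derivatives of that transform \cite{haw}. The proof in \cite{haw} writes the general derivative as a nested sum of products indexed by subsets of integers, a formula stated there without derivation, and then discards all terms beyond first order in the density.

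One line of later work organizes these derivatives more efficiently. Closed forms involving Stirling numbers appear in \cite{lmc}. Li, Zhang, and Letaief \cite{lzl} and Yu \emph{et al.} \cite{yu} derive a recursion and solve it with Toeplitz matrices, while Olson and Andrews \cite{oa} extend the Laplace transform of shot noise to matrix arguments. The last two papers are the closest to this one, since they also treat the whole combination of derivatives as one object. Their matrices are useful for computing at a given density, but the theorem turns out not to need them.

A second line treats low densities directly, for more general fading. Weber and Andrews \cite[Props.~4.5, 4.6]{wa} obtain the leading constant from the series expansion of the stable interference distribution. Averaging that series term by term over the signal power $S_0$ does not by itself give the quadratic error in all the present cases: the second term involves $E[S_0^{-4/\alpha}]$, which is infinite in Rayleigh fading with path loss exponent $\alpha<4$. Ganti, Andrews, and Haenggi \cite[Sec.~IV]{gah} allow non-Poisson networks. Their theorem is an asymptotic equivalence, and it assumes a growth bound on all moments of the interferers' fading.

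\subsection{Contributions}

The simplification is to differentiate in the density \emph{first}. At density zero this turns the transform into a multiple of the pure power $t^{2/\alpha}$, whose derivatives are exactly the products in the theorem. This leads to:
\begin{enumerate}
\item a complete proof of \cite[Theorem 1]{haw} from calculus and two textbook properties of the Poisson process;
\item a justification of the final step of solving for the density, which requires the first order coefficient to be nonzero, a point left implicit in \cite{haw};
\item brief derivations of all higher order terms and of the known closed forms of the constant.
\end{enumerate}
The exact outage formula is obtained by the same conditioning argument as in \cite{haw}, and positivity uses the dominant interferer idea of \cite{wyad,waj}. What is replaced is the passage from the exact formula to the contention density, where nearly all the computation in the original proof lies.

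Section~\ref{sec:model} sets out the model and the theorem, Section~\ref{sec:div} draws consequences, and Section~\ref{sec:concl} concludes. The proof occupies Appendix~\ref{app:proof} and does not depend on Section~\ref{sec:div}.

\section{The Network Model and the Signal Functional}\label{sec:model}

\subsection{The Model}

The model is that of \cite{haw}. A receiver at the origin listens to a transmitter at distance $R>0$ through a channel with power gain $S_0\ge0$. The interferers form a Poisson process $\{X_i\}$ of intensity $\lambda$ in $\mathbb{R}^2$. Their gains $S_i\geq0$ are independent copies of a variable $S$, independent of the locations. All nodes use power $\rho$, the path loss exponent is $\alpha>2$, and we write $\delta=2/\alpha\in(0,1)$. The signal-to-interference ratio is
\begin{equation*}
SIR=\frac{\rho S_0R^{-\alpha}}{\rho I_\Phi},\qquad
I_\Phi=\sum_i S_i|X_i|^{-\alpha}.
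\end{equation*}

Two standard facts about the marked process $\Phi=\{(X_i,S_i)\}$ will be used \cite[Chs.~3 and 5]{king}. First, the number of its points in a measurable set $B$ is Poisson with mean $\lambda\int_{\mathbb{R}^2}\mathbf{P}((x,S)\in B)\,\mathrm{d}x$. Second, for $\zeta>0$ the transform $\mathcal{L}_{I_\Phi}(\zeta)=E[e^{-\zeta I_\Phi}]$ is
\begin{equation}\label{eq:campbell}
\mathcal{L}_{I_\Phi}(\zeta)=\exp\Big\{-\lambda\int_{\mathbb{R}^2}
E\big[1-e^{-\zeta S|x|^{-\alpha}}\big]\mathrm{d}x\Big\}.
\end{equation}
Rescaling $x$ by $\zeta^{1/\alpha}$ shows that the integral equals $C_\alpha\zeta^\delta$, where $C_\alpha$ is its value at $\zeta=1$. Thus
\begin{equation}\label{eq:lap}
\mathcal{L}_{I_\Phi}(\zeta)=e^{-\lambda C_\alpha\zeta^\delta}.
\end{equation}
We take $0<C_\alpha<\infty$, as is necessary for (\ref{eq:density}) below to make sense. Rescaling $x$ by $S^{1/\alpha}$ shows that this means $0<E[S^\delta]<\infty$. Letting $\zeta\downarrow0$ in (\ref{eq:lap}) shows that $I_\Phi$ is then finite almost surely.

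\subsection{The Optimal Contention Density}

For a target $\beta>0$, the outage probability and the optimal contention density are
\begin{equation*}
q(\lambda)=\mathbf{P}(SIR<\beta),\qquad
\lambda_\epsilon=\sup\{\lambda\geq 0:q(\lambda)\le\epsilon\}.
\end{equation*}
At data rate $b$, the transmission capacity is $b(1-\epsilon)\lambda_\epsilon$. Let $F^c_{S_0}(x)=\mathbf{P}(S_0\ge x)$.

\medskip
\noindent\textbf{Theorem 1} (Hunter, Andrews, and Weber).
\emph{Let $S_0$ be independent of $I_\Phi$, with
\begin{equation}\label{eq:ccdf}
F^c_{S_0}(x)=\sum_{n\in\mathcal{N}}\sum_{k\in\mathcal{K}}a_{nk}x^ke^{-nx},\qquad x\ge0,
\end{equation}
for finite sets $\mathcal{N}\subset(0,\infty)$ and $\mathcal{K}\subset\{0,1,2,\dots\}$. Then at every density
\begin{equation}\label{eq:exact}
\mathbf{P}(SIR\ge\beta)=\sum_{n,k}\left[a_{nk}\Big(-\frac{\zeta}{n}\Big)^k
\frac{\mathrm{d}^k\mathcal{L}_{I_\Phi}}{\mathrm{d}\zeta^k}\right]_{\zeta=n\beta R^\alpha}.
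\end{equation}
Moreover, the constant
\begin{equation}\label{eq:K}
K_\alpha=\Bigg[\sum_{n,k}a_{nk}\,n^{\delta-k}\prod_{l=0}^{k-1}(l-\delta)\Bigg]^{-1}
\end{equation}
is finite and positive, and as $\epsilon\downarrow0$,}
\begin{equation}\label{eq:density}
\lambda_\epsilon=\frac{K_\alpha}{C_\alpha}\,\frac{\epsilon}{R^2\beta^{\delta}}+O(\epsilon^2).
\end{equation}

\begin{IEEEproof}See Appendix~\ref{app:proof}.\end{IEEEproof}
\medskip

Empty products equal one, and the $a_{nk}$ may have either sign. The rates $n$ are integers in \cite{haw}, but need not be here. Allowing $n=0$ would add nothing, since $F^c_{S_0}$ tends to zero. By (\ref{eq:ccdf}), $S_0$ has no atoms, so it does not matter whether $SIR=\beta$ counts as an outage.

The proof rests on one definition. For a smooth function $g$ of $t>0$, let the \emph{signal functional} be
\begin{equation}\label{eq:T}
T[g]=\sum_{n,k}a_{nk}(-1)^kg^{(k)}(n).
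\end{equation}
It always acts on the variable $t$. The sum in the hypothesis (\ref{eq:ccdf}) is its value at an exponential, and the sum in the conclusion (\ref{eq:K}) is its value at a power:
\begin{align}
T[e^{-xt}]&=F^c_{S_0}(x),\label{eq:Texp}\\
T[t^z]&=\sum_{n,k}a_{nk}\,n^{z-k}\prod_{l=0}^{k-1}(l-z).\label{eq:Tpow}
\end{align}
In particular $T[1]=F^c_{S_0}(0)=1$. For example, $2\times2$ eigen-beamforming has $F^c_{S_0}(x)=2e^{-x}-e^{-2x}+x^2e^{-x}$ \cite{haw}. In that case $T[g]=2g(1)-g(2)+g''(1)$, and $1/K_\alpha=T[t^\delta]=2-2^\delta-\delta(1-\delta)$.

\section{Transmission Capacity of Diversity Networks}\label{sec:div}

This section records what else follows from the functional, under the hypotheses of Theorem~1. Write $c=C_\alpha R^2\beta^\delta$. Appendix~\ref{app:proof} shows that $1-q(\lambda)=T[e^{-c\lambda t^\delta}]$.

\subsection{General Signal Distributions}

\noindent\textbf{Proposition 1.} \emph{For every $\lambda\ge0$,
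\begin{equation}\label{eq:series}
\mathbf{P}(SIR\ge\beta)=\sum_{j=0}^\infty\frac{(-c\lambda)^j}{j!}\,T[t^{j\delta}],
\end{equation}
and as $\epsilon\downarrow0$,}
\begin{equation}\label{eq:second}
c\lambda_\epsilon=K_\alpha\epsilon+\tfrac12K_\alpha^3\,T[t^{2\delta}]\,\epsilon^2+O(\epsilon^3).
\end{equation}

\begin{IEEEproof}
Each $t$-derivative of $e^{-c\lambda t^\delta}$ is that exponential times a polynomial in $\lambda$, so $T[e^{-c\lambda t^\delta}]$ is entire in $\lambda$. Its $j$th derivative at zero is $(-c)^jT[t^{j\delta}]$, which gives (\ref{eq:series}). At $\lambda=\lambda_\epsilon$ the series reads
\begin{equation*}
\epsilon=c\lambda_\epsilon/K_\alpha-\tfrac12T[t^{2\delta}](c\lambda_\epsilon)^2+O(\epsilon^3).
\end{equation*}
Inserting (\ref{eq:density}) in the quadratic term gives (\ref{eq:second}).
\end{IEEEproof}
\medskip

The next statement identifies (\ref{eq:K}) with the fractional moment form of the constant found in \cite{wa,waj}.

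\medskip
\noindent\textbf{Proposition 2.} \emph{$K_\alpha=\Gamma(1-\delta)/E[S_0^{-\delta}]$.}

\begin{IEEEproof}
Integration by parts gives
\begin{equation*}
\Gamma(1-\delta)\,t^\delta=\int_0^\infty(1-e^{-xt})\,\delta x^{-1-\delta}\,\mathrm{d}x .
\end{equation*}
For $k\ge1$ and $t\ge t_0>0$, the $k$th $t$-derivative of the integrand is dominated by the integrable function $x^{k-1-\delta}e^{-xt_0}$. Hence $T$ passes under the integral, and by (\ref{eq:Texp}) and Tonelli's theorem,
\begin{equation*}
\frac{\Gamma(1-\delta)}{K_\alpha}=\int_0^\infty\mathbf{P}(S_0<x)\,\delta x^{-1-\delta}\,\mathrm{d}x=E[S_0^{-\delta}].
\end{equation*}
\end{IEEEproof}

\subsection{Maximal Ratio Combining}

Combining $M$ Rayleigh branches makes $S_0$ a sum of $M$ independent unit exponentials, so $F^c_{S_0}(x)=e^{-x}\sum_{k<M}x^k/k!$. Denote the resulting constant by $K_{\alpha,M}$. The Gamma ratio below appears in \cite[Sec.~IV]{gah}. The bounds are from \cite{haw}, where the constant in the upper one rests partly on numerical evidence.

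\medskip
\noindent\textbf{Proposition 3.} \emph{For this distribution $T[t^z]=\prod_{l=1}^{M-1}(1-z/l)$, and}
\begin{equation*}
M^\delta\le K_{\alpha,M}=\frac{\Gamma(1-\delta)\Gamma(M)}{\Gamma(M-\delta)}\le\Gamma(1-\delta)M^\delta .
\end{equation*}

\begin{IEEEproof}
The product and the sum (\ref{eq:Tpow}) both equal one at $M=1$. Both change by $\frac{1}{M!}\prod_{l=0}^{M-1}(l-z)$ when $M$ becomes $M+1$, so they agree. Setting $z=\delta$ gives the Gamma ratio. For the lower bound, multiply the inequalities
\begin{equation*}
(1-\delta/l)^{-1}\ge1+\delta/l\ge(1+1/l)^\delta
\end{equation*}
over $1\le l<M$. The upper bound follows from Proposition~2 and Jensen's inequality $E[S_0^{-\delta}]\ge M^{-\delta}$.
\end{IEEEproof}
\medskip

This recovers the $\Theta(M^{2/\alpha})$ gain of \cite{haw}. Together with (\ref{eq:second}), it also shows that the linear approximation is especially accurate when $\alpha=4$ and $M\ge2$. There $T[t^{2\delta}]=T[t]=0$, so the error in (\ref{eq:density}) is $O(\epsilon^3)$.

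\section{Conclusion}\label{sec:concl}

The signal distribution, the success probability, and the reciprocal of the diversity gain $K_\alpha$ are the values of one linear functional at $e^{-xt}$, $e^{-c\lambda t^\delta}$, and $t^\delta$. An expectation leads from the first to the second, and one derivative in the density leads from the second to the third. Explicit higher derivatives of the interference transform remain useful for numerical work, but the optimal contention density at small outage can be established without them.

\appendices
\section{Proof of Theorem 1}\label{app:proof}

Put $s=\beta R^\alpha$ and $c=C_\alpha s^\delta=C_\alpha R^2\beta^\delta$. Success is the event $S_0\ge sI_\Phi$.

\emph{The exact formula.} By independence and (\ref{eq:Texp}),
\begin{equation}\label{eq:key}
1-q(\lambda)=E\big[T[e^{-sI_\Phi t}]\big]=T[\mathcal{L}_{I_\Phi}(st)].
\end{equation}
The derivatives in $T$ commute with the expectation because $y^ke^{-yt}$ is bounded on $y\ge0$, $t\ge t_0$, for each $t_0>0$. By the chain rule the right side is $\sum_{n,k}a_{nk}(-s)^k\mathcal{L}^{(k)}_{I_\Phi}(ns)$, which is (\ref{eq:exact}).

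\emph{The slope at zero density.} By (\ref{eq:lap}) and (\ref{eq:key}),
\begin{equation*}
q(\lambda)=1-T[e^{-c\lambda t^\delta}].
\end{equation*}
The exponential is smooth in $(\lambda,t)\in\mathbb{R}\times(0,\infty)$. So this formula extends $q$ smoothly to all real $\lambda$, and $\partial/\partial\lambda$ commutes with $T$. Therefore
\begin{equation}\label{eq:slope}
q(0)=0,\qquad q'(0)=c\,T[t^\delta],
\end{equation}
and by (\ref{eq:Tpow}), $T[t^\delta]$ is the sum in (\ref{eq:K}).

\emph{The slope is positive.} Choose $x_0>0$ with $\mathbf{P}(S_0\le x_0)\ge\frac12$. The number of interferers with $sS_i|X_i|^{-\alpha}>x_0$ is Poisson with mean $A\lambda$, where $A=\pi E[(sS/x_0)^\delta]>0$. One such interferer forces $sI_\Phi>x_0$, so for $\lambda\geq0$,
\begin{equation*}
q(\lambda)\ge\mathbf{P}(S_0\le x_0)\,\mathbf{P}(sI_\Phi>x_0)\ge\tfrac12(1-e^{-A\lambda}).
\end{equation*}
Hence $q'(0)\ge A/2>0$. It follows that $0<K_\alpha<\infty$ and $q'(0)=c/K_\alpha$.

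\emph{Solving for the density.} Near zero, $q$ is now strictly increasing with a smooth inverse. For small $\epsilon$ it therefore crosses the level $\epsilon$ at $\lambda=K_\alpha\epsilon/c+O(\epsilon^2)$. No larger density meets the constraint: raising the density superposes an independent Poisson process of interferers, so $q$ is nondecreasing on $[0,\infty)$. The crossing point is thus $\lambda_\epsilon$, which proves (\ref{eq:density}). \hfill$\blacksquare$

\section{Thermal Noise}

Noise is not part of Theorem~1, but it is discussed in \cite[App.~A]{haw}, and the proof above extends to it. For noise power $N_0$, put $\eta=sN_0/\rho$, so that success means $S_0\ge\eta+sI_\Phi$. The first two steps give
\begin{equation*}
q(\lambda)=1-T[e^{-\eta t-c\lambda t^\delta}],\qquad q'(0)=c\,T[t^\delta e^{-\eta t}],
\end{equation*}
with outage floor $\epsilon_0=q(0)=1-F^c_{S_0}(\eta)$.

We have $F^c_{S_0}(\eta)>0$, since otherwise the analytic function (\ref{eq:ccdf}) would vanish on $[\eta,\infty)$ and hence everywhere. So $\theta=\mathbf{P}(\eta\le S_0\le\eta+x_0)$ is positive for some $x_0>0$, and the third step gives $q(\lambda)-\epsilon_0\ge\theta(1-e^{-A\lambda})$. The slope is again positive, and as $\epsilon\downarrow\epsilon_0$ the last step gives
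\begin{equation*}
\lambda_\epsilon=\frac{\epsilon-\epsilon_0}{c\,T[t^\delta e^{-\eta t}]}+O\big((\epsilon-\epsilon_0)^2\big).
\end{equation*}
This differs from the expression in \cite[App.~A]{haw}, which contains neither the floor nor the factors $e^{-n\eta}$. The Rayleigh case, where $q(\lambda)=1-e^{-\eta-c\lambda}$, shows that both are needed.

\end{document}
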